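# Attainment of hL and hd: a short proof via towers and scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosłanowski and Shelah proved that, consistently, equivalent definitions of the hereditary Lindelöf degree of a Boolean algebra differ in whether their supremum is attained. They proved the same for hereditary density. We derive both theorems from one explicit field of sets, under weaker hypotheses on the cardinals. Forcing is used only to enlarge a power set and to add a tower. A scale can replace the tower, so the examples also follow from cardinal arithmetic alone. This answers two questions of Rosłanowski and Shelah.

## 1. Introduction

A sequence $\langle a_\xi:\xi<\lambda\rangle$ in a Boolean algebra $B$ is *right-separated* if no term lies below a finite join of earlier terms. It is *left-separated* if no term lies below a finite join of later terms. For an ideal $I$, let $\operatorname{cof}(I)$ be the least size of a cofinal subset of $I$. Let $\pi(B)$ be the least size of a dense subset of $B\setminus\{0\}$. For infinite $B$ one has [4, Theorems 15.1 and 16.1]

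$$\mathrm{hL}(B)=\sup\{\theta: B\text{ has a right-separated sequence of length }\theta\}=\sup_I\operatorname{cof}(I),$$

$$\mathrm{hd}(B)=\sup\{\theta: B\text{ has a left-separated sequence of length }\theta\}=\sup_I\pi(B/I),$$

where $\theta$ ranges over cardinals and $I$ over ideals. Monk [4, Problems 50 and 54] asked how attainment of the supremum in one definition is related to attainment in another.

### Previous results

Rosłanowski and Shelah [6, §§3–4] proved the following; see also [5]. Assume that $\mu=\mu^{<\mu}<\operatorname{cf}\lambda<\lambda$, that $|\alpha|^{|\xi|}<\operatorname{cf}\lambda$ for all $\alpha<\operatorname{cf}\lambda$ and $\xi<\mu$, and that $\lambda$ is a limit of regular cardinals $\chi$ with $\chi^{<\mu}=\chi$.

* If $\operatorname{cf}\lambda=\mu^+$, some $({<}\mu)$-closed $\mu^+$-cc forcing adds an algebra of size $\lambda$ that has a right-separated sequence of length $\lambda$ but no ideal with $\operatorname{cof}(I)=\lambda$.
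* Some $({<}\mu)$-closed $\mu^+$-cc forcing adds an algebra $B$ of size $\lambda$ that has a left-separated sequence of length $\lambda$ but no ideal with $\pi(B/I)=\lambda$.

I know of no other proof of these statements. After each of them, the authors ask whether such an algebra can be constructed from cardinal arithmetic assumptions.

Some assumption is needed. From earlier work of Shelah they deduce that all these suprema are attained at a singular $\lambda$ with $2^{\operatorname{cf}\lambda}<\lambda$. That separate result is neither used nor reproved here.

### What is new

Call $B$ a **$\lambda$-example** if

1. $|B|=\lambda$;
2. $B$ has both a right-separated and a left-separated sequence of length $\lambda$;
3. $\operatorname{cof}(I)<\lambda$ and $\pi(B/I)<\lambda$ for every ideal $I$ of $B$.

In the notation of [6], such an algebra satisfies
$$\mathrm{hL}^+_{(7)}(B)=\mathrm{hd}^+_{(5)}(B)=\lambda^+,\qquad \mathrm{hL}^+_{(1)}(B)=\mathrm{hd}^+_{(7)}(B)=\lambda.$$

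**Theorem 1.** Let $\mu,\lambda$ be infinite cardinals with $\mu=\mu^{<\mu}<\operatorname{cf}\lambda<\lambda$. Then some $({<}\mu)$-closed $\mu^+$-cc forcing adds a $\lambda$-example.

**Theorem 2.** Let $\nu$ be a singular cardinal of countable cofinality. If $\nu^+=\operatorname{cf}\lambda<\lambda\le 2^{\aleph_0}$, then there is a $\lambda$-example.

Theorem 1 gives both statements of [6] with a single algebra. It also removes the restriction $\operatorname{cf}\lambda=\mu^+$ and the additional arithmetic hypotheses. Theorem 2 answers both questions positively. For instance, the inequality $2^{\aleph_0}\ge\aleph_{\omega_{\omega+1}}$ suffices.

The proofs in [6] use two purpose-built forcings whose conditions approximate the algebra. They analyse names for ideals using complete filters, repeated applications of a strengthened $\Delta$-system lemma, and amalgamations of three conditions with many cases. Here the algebra is defined outright from a sequence of $\operatorname{cf}\lambda$ functions, and one argument bounds both $\operatorname{cof}(I)$ and $\pi(B/I)$ (Section 2). The forcing argument (Section 3) does not mention Boolean algebras, and its only amalgamation is the union of two functions.

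Theorem 1 uses only textbook facts about forcing and Stone spaces. Theorem 2 also uses Shelah's theorem on the existence of scales, stated in Section 4.

### Sources of the ideas

Using pointwise order cones over an eventually increasing sequence to obtain right- and left-separated spaces is an idea of Todorčević [9, 10]. We split each cone according to the first difference from its vertex. This replaces the vertex by a large fibre, in the manner of Fedorchuk's resolutions [2]. Algebras built from branches of trees were used for non-attainment in [8, §4] and [6, §5]. The forcing in Section 3 is the $({<}\mu)$-version of Hechler's forcing for adding a tower [3].

## 2. The construction

Throughout this section,
$$\aleph_0\le\mu=\mu^{<\mu}<\kappa=\operatorname{cf}\lambda<\lambda .$$
Thus $\mu$ is regular and has exactly $\mu$ bounded subsets. The letters $m,n$ denote ordinals below $\mu$, and $i,j$ denote ordinals below $\kappa$.

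A family of unbounded subsets of $\mu$ is *almost disjoint* if its pairwise intersections are bounded. If $\lambda\le2^\mu$, there is such a family of size $\lambda$: identify $\mu$ with the tree $2^{<\mu}$ and take $\lambda$ branches of length $\mu$.

For functions $x,y$ from $\mu$ to a linear order, $x\le y$ means that $x(n)\le y(n)$ for **every** $n<\mu$. If $x\ne y$, then $\Delta(x,y)$ is the least $n$ with $x(n)\neq y(n)$.

**Definition.** Let $\mathcal A$ be a field of subsets of $\mu$ containing all bounded sets, and let $D$ be a linear order. A sequence $\langle y_i:i<\kappa\rangle$ of functions $\mu\to D$ is **$\mathcal A$-rich** if the following hold.

* **(R1)** If $i<j$, then $y_j\not\le y_i$.
* **(R2)** Suppose that $J\subseteq\kappa$ has size $\kappa$, and that $A_i\in\mathcal A$ is unbounded for each $i\in J$. Then there are distinct $i,j\in J$ with $y_i\le y_j$ and $\Delta(y_i,y_j)\in A_i\cap A_j$.

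**Proposition 3.** If $\mathcal A$ contains an almost disjoint family $\langle E_\xi:\xi<\lambda\rangle$ and there is an $\mathcal A$-rich sequence $\langle y_i:i<\kappa\rangle$, then there is a $\lambda$-example.

The rest of this section proves the proposition.

### Step 1. The algebra

Add a new least element $-\infty$ to $D$. Let $X$ be the set of functions $\mu\to D\cup\{-\infty\}$ that take the value $-\infty$ somewhere. No $y_i$ belongs to $X$. For $A\subseteq\mu$ put
$$C_i(A)=\{x\in X: x\le y_i\text{ and }\Delta(x,y_i)\in A\},$$
and put
$$W_i^n=C_i(\mu\setminus n)=\{x\in X:x\le y_i\text{ and }x{\restriction}n=y_i{\restriction}n\}.$$

The map $C_i$ preserves unions, intersections and differences. Each $C_i(\{n\})$ is nonempty, as one sees by changing the $n$-th value of $y_i$ to $-\infty$.

For $i\ne j$ and all sufficiently large $n$,
$$y_i\not\le y_j\ \Longrightarrow\ W_i^n\cap C_j(\mu)=\emptyset,\tag{1}$$
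$$y_i\le y_j\ \Longrightarrow\ W_i^n\subseteq C_j(\{\Delta(y_i,y_j)\}).\tag{2}$$
For (1), take $n$ above a coordinate $m$ with $y_i(m)>y_j(m)$. For (2), take $n>\Delta(y_i,y_j)$. Then every $x\in W_i^n$ satisfies $x\le y_i\le y_j$ and $\Delta(x,y_j)=\Delta(y_i,y_j)$.

Partition $\lambda$ into consecutive bounded intervals $\Lambda_i$, for $i<\kappa$. Let $\mathcal A_i\subseteq\mathcal A$ be the field generated by the bounded subsets of $\mu$ and the sets $E_\xi$ with $\xi\in\Lambda_i$. Define
$$B=\text{the field of subsets of }X\text{ generated by }\{C_i(A):i<\kappa,\ A\in\mathcal A_i\}.$$
Then $|B|\le\lambda$.

For $\delta<\kappa$, let $B_\delta$ be the subfield generated by those generators $C_i(A)$ for which $i<\delta$, or $A$ is bounded, or $\mu\setminus A$ is bounded. All the sets $W_i^n$ and $C_i(\{n\})$ belong to $B_0$, and
$$|B_\delta|\le\kappa+\Big|\bigcup_{i<\delta}\Lambda_i\Big|<\lambda .$$

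Say that an ultrafilter of $B$ **lies over $i$** if it contains $W_i^n$ for all $n<\mu$.

### Step 2. A separated sequence

For $\xi\in\Lambda_i$ let $a_\xi=C_i(E_\xi)$. The sets $C_i(E_\xi\setminus n)$, for $n<\mu$, are nonempty and decreasing, so some ultrafilter $u_\xi$ contains them all. This ultrafilter contains $a_\xi$ and lies over $i$. It omits

* $a_\eta$ for $\eta\in\Lambda_i\setminus\{\xi\}$, because $E_\xi\cap E_\eta$ is bounded;
* $a_\eta$ for $\eta\in\Lambda_j$ whenever $y_i\not\le y_j$, by (1).

By (R1), the second clause applies to every $j<i$. So $u_\xi$ contains $a_\xi$ and no earlier term. Hence $\langle a_\xi:\xi<\lambda\rangle$ is right-separated. In particular, $|B|=\lambda$.

### Step 3. Ultrafilters

**Claim.** Let $u$ be an ultrafilter of $B$, and let $b\in u$.

(a) If $u$ lies over $i$, there is $A\in\mathcal A_i$ with $C_i(A)\in u$ and $C_i(A)\subseteq b$. Any such $A$ is unbounded.

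(b) If $u$ lies over no index, there is $c\in u\cap B_0$ with $c\subseteq b$.

*Proof.* The last assertion of (a) holds because $C_i(A)$ meets every $W_i^n$.

The set $b$ includes a finite intersection of members of $u$, each of which is a generator or the complement of one. Both existence assertions are preserved under finite intersections. So we may assume that $b$ is $C_j(E)$ or $X\setminus C_j(E)$, where $E\in\mathcal A_j$.

(a) If $j=i$, take $A=E$ or $A=\mu\setminus E$, respectively. Then $C_i(A)=b\cap W_i^0\in u$. If $j\neq i$, then by (1) and (2) some $W_i^n$ is contained in $b$ or disjoint from $b$. Both sets belong to $u$, so $W_i^n\subseteq b$. Take $A=\mu\setminus n$.

(b) Choose $n$ with $W_j^n\notin u$, and let $c=b\setminus W_j^n\in u$. This set is either $C_j(E\cap n)$ or $X\setminus(C_j(E\cap n)\cup W_j^n)$, so it belongs to $B_0$. ∎

### Step 4. Ideals

Fix an ideal $I$ of $B$. Call $i<\kappa$ **bad** if both of the following hold:

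* (i) $W_i^n\notin I$ for every $n<\mu$;
* (ii) there is an unbounded $A_i\in\mathcal A_i$ such that $C_i(\{n\})\in I$ for every $n\in A_i$.

*There are fewer than $\kappa$ bad indices.* Otherwise (R2) gives distinct bad $i,j$ with $y_i\le y_j$ and $\Delta(y_i,y_j)\in A_j$. By (2), for large $n$,
$$W_i^n\subseteq C_j(\{\Delta(y_i,y_j)\})\in I .$$
This contradicts (i) for $i$.

As $\kappa$ is regular, we can fix $\delta<\kappa$ above all bad indices. By the Claim, whenever $u$ is an ultrafilter and $b\in u$, one of the following holds:

* (α) some $c\in u\cap B_\delta$ satisfies $c\subseteq b$;
* (β) $u$ lies over an index $i$ that is not bad, and $C_i(A)\subseteq b$ for some unbounded $A\in\mathcal A_i$.

Indeed, (α) holds if $u$ lies over no index or over some $i<\delta$, and (β) holds if $u$ lies over some $i\ge\delta$.

*The set $I\cap B_\delta$ is cofinal in $I$.* Let $b\in I$. We check that every ultrafilter $u$ containing $b$ contains a member of $I\cap B_\delta$. In case (α), take $c$. In case (β), the set $A$ witnesses (ii), so (i) fails, and some $W_i^n$ belongs to $u\cap I\cap B_0$. By compactness of the Stone space, $b$ is covered by finitely many members of $I\cap B_\delta$. Their union belongs to $I\cap B_\delta$.

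*The image of $B_\delta\setminus I$ is dense in $B/I$.* Let $b\in B\setminus I$. Choose an ultrafilter $u$ that contains $b$ and is disjoint from $I$. In case (α), we have $c\subseteq b$ and $c\in B_\delta\setminus I$. In case (β), condition (i) holds because $u\cap I=\emptyset$, so (ii) fails. Hence $C_i(\{n\})\notin I$ for some $n\in A$. This set belongs to $B_0$ and is contained in $b$.

Thus both $\operatorname{cof}(I)$ and $\pi(B/I)$ are at most $|B_\delta|<\lambda$.

### Step 5. Reversing the order

Repeat the construction with the order of $D$ reversed, and call the resulting algebra $B'$. Condition (R2) is unchanged, since $i$ and $j$ can be interchanged. Steps 1, 3 and 4 used only (R2) and the distinctness of the $y_i$, so they apply to $B'$.

In the reversed order, (R1) says that $y_i\not\le y_j$ for $i<j$. The second clause of Step 2 therefore applies to every $j>i$. So $B'$ has a left-separated sequence of length $\lambda$.

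The product $B\times B'$ has size $\lambda$. It has separated sequences of both kinds, obtained by putting $0$ in the other coordinate. Each of its ideals has the form $I\times I'$, with quotient $B/I\times B'/I'$. Moreover,
$$\operatorname{cof}(I\times I')\le\operatorname{cof}(I)\cdot\operatorname{cof}(I')<\lambda,$$
$$\pi(B/I\times B'/I')\le\pi(B/I)+\pi(B'/I')<\lambda .$$
So $B\times B'$ is a $\lambda$-example. This proves Proposition 3. ∎

## 3. Proof of Theorem 1

Let $\kappa=\operatorname{cf}\lambda$. First add $\lambda$ Cohen subsets of $\mu$, using conditions of size less than $\mu$. This forcing is $({<}\mu)$-closed and $\mu^+$-cc, so it preserves cofinalities and cardinals. The extension $M$ satisfies $\mu^{<\mu}=\mu$ and $\lambda\le2^\mu$. Work in $M$, and let $\mathcal A=\mathcal P(\mu)^M$. This field contains an almost disjoint family of size $\lambda$.

**The tower forcing.** A condition in $\mathbb H$ is a matrix $p:w_p\times\gamma_p\to2$, with a specified set of rows $w_p\in[\kappa]^{<\mu}$ and a specified length $\gamma_p<\mu$. A condition $q$ extends $p$ if $w_q\supseteq w_p$, $\gamma_q\ge\gamma_p$, $q\supseteq p$, and
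$$q(i,n)\le q(j,n)\quad\text{whenever } i<j\text{ are in }w_p\text{ and }\gamma_p\le n<\gamma_q.\tag{3}$$

Taking unions shows that $\mathbb H$ is $({<}\mu)$-closed. A condition can always be extended by a new row, or by fewer than $\mu$ columns of zeros. So the generic filter yields rows $y_i:\mu\to2$ for all $i<\kappa$.

For $k<\kappa$, let $p[k]$ be $p$ with one new column, whose entries are $0$ in the rows $i<k$ and $1$ in the rows $i\ge k$. This is an extension of $p$.

Since $\mu^{<\mu}=\mu$, the ordinary $\Delta$-system lemma and the pigeonhole principle give:

> (∗) Among any $\mu^+$ conditions there are $\mu^+$ that have the same length and pairwise agree on their common rows.

The union of two such conditions extends both, because (3) is vacuous. In particular, $\mathbb H$ is $\mu^+$-cc.

**Verification of (R1).** Let $i<j$. If $i,j\in w_p$, then $p[j]$ forces $y_i(\gamma_p)<y_j(\gamma_p)$. Such conditions are dense.

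**Verification of (R2).** Suppose $p$ forces that $\dot J\subseteq\kappa$ has size $\kappa$, and that $\dot A_i\in\check{\mathcal A}$ is unbounded for each $i\in\dot J$. There are $\kappa\ge\mu^+$ indices $i$ for which some extension of $p$ forces $i\in\dot J$. For each of them, choose an extension $p_i$ of $p$ and an unbounded $A_i\in\mathcal A$ such that
$$p_i\Vdash\ i\in\dot J\text{ and }\dot A_i=\check A_i .$$
By adding a row and columns of zeros, arrange that $i\in w_{p_i}$ and $\gamma_{p_i}\in A_i$.

By (∗), $\mu^+$ of these conditions have a common length $\gamma$ and agree on common rows. Since $2^{|\gamma|}\le\mu$, there are $i<j$ among their indices such that row $i$ of $p_i$ equals row $j$ of $p_j$. Then $(p_i\cup p_j)[j]$ forces $i,j\in\dot J$ and
$$y_i{\restriction}\gamma=y_j{\restriction}\gamma,\qquad y_i(\gamma)=0<1=y_j(\gamma).$$
By (3), it also forces $y_i(n)\le y_j(n)$ for all $n>\gamma$. So it forces $y_i\le y_j$ and $\Delta(y_i,y_j)=\gamma\in\dot A_i\cap\dot A_j$. By density, (R2) holds.

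**Conclusion.** The forcing $\mathbb H$ preserves cofinalities and cardinals, and adds no sequences of ordinals of length less than $\mu$. So in the final model $\mu=\mu^{<\mu}<\kappa=\operatorname{cf}\lambda<\lambda$, and $\mathcal A$ still contains every bounded subset of $\mu$. Proposition 3 gives a $\lambda$-example there. The two-step iteration is $({<}\mu)$-closed and $\mu^+$-cc because both steps are. ∎

## 4. Proof of Theorem 2

Write $f<^*g$ if $f(n)<g(n)$ for all but finitely many $n<\omega$. We use the following theorem of Shelah [7, Chapter II, Theorem 1.5]; see also [1].

> If $\nu$ is singular of countable cofinality, there are a strictly increasing sequence $\langle\nu_n:n<\omega\rangle$ of infinite regular cardinals with supremum $\nu$ and a $<^*$-increasing sequence $\langle y_i:i<\nu^+\rangle$ that is $<^*$-cofinal in $\prod_n\nu_n$.

Apply Proposition 3 with $\mu=\omega$, $\kappa=\nu^+$, $D=\nu$ and $\mathcal A=\mathcal P(\omega)$. The almost disjoint family exists because $\lambda\le2^{\aleph_0}$. The sequence $\langle y_i:i<\kappa\rangle$ satisfies (R1) because it is $<^*$-increasing. It remains to check (R2).

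Let $J\subseteq\kappa$ have size $\kappa$, and let $A_i\subseteq\omega$ be infinite for $i\in J$. Put
$$S=\{y_i{\restriction}n: i\in J,\ n\in A_i\}.$$
For each $s\in S$, choose $j(s)\in J$ with $s\subseteq y_{j(s)}$ and $|s|\in A_{j(s)}$. Fewer than $\nu_m$ members of $S$ have length at most $m$. Since $\nu_m$ is regular,
$$g(m)=\sup\{y_{j(s)}(m):s\in S,\ |s|\le m\}$$
defines an element $g$ of $\prod_m\nu_m$.

As $J$ is cofinal in $\kappa$, some $i\in J$ satisfies $g<^*y_i$. Choose $n\in A_i$ such that $g(m)<y_i(m)$ for all $m\ge n$, and let $j=j(y_i{\restriction}n)$. Then $y_j{\restriction}n=y_i{\restriction}n$, and
$$y_j(m)\le g(m)<y_i(m)\qquad\text{for all }m\ge n.$$
Thus $j\ne i$, $y_j\le y_i$, and $\Delta(y_i,y_j)=n\in A_i\cap A_j$. This is (R2), with the names of the two indices interchanged. ∎
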